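\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\dskl}{d_{\mathrm{SKL}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\artanh}{artanh}

\title{Testing Ising Models: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daskalakis, Dikkala and Kamath showed that independence and goodness-of-fit of an Ising model can be tested from polynomially many samples in polynomial time. We give a short, self-contained proof of this theorem that matches or improves each of their sample complexity upper bounds. Both problems reduce to deciding whether one explicit random vector has mean zero. For arbitrary models, Markov's inequality then suffices. At high temperature we take the inner product of two empirical means, whose variance is controlled by the fourth moment of a \emph{linear} function of the spins. This removes weak learning, Glauber dynamics and variance bounds for polynomials from the argument, and lowers the factors $n^{10/3}$ and $n^{11/3}$ in the sample complexity to $n^3$.
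\end{abstract}

\section{Introduction}

Are the coordinates of a random vector independent? Does the vector follow a specified law? For general distributions on $\{\pm1\}^n$, answering either question takes exponentially many samples~\cite{Pan08,ADK15}. Daskalakis, Dikkala and Kamath~\cite{DDK19} showed that this obstacle disappears for the \emph{Ising model},
\[
p(x)\ \propto\ \exp\Big(\sum_{v}\theta_vx_v+\sum_{u<v}\theta_{uv}x_ux_v\Big),\qquad x\in\{\pm1\}^n .
\]
They considered the following two problems, in which $\dskl$ is the symmetrized KL divergence, the graph and parameters of $p$ are unknown, and the answer must be correct with probability at least $2/3$.

\medskip\noindent
\fbox{\begin{minipage}{0.97\linewidth}
\emph{Identity (Goodness-of-fit) Testing:} From samples of an Ising model $p$ and a description of an Ising model $q$, accept if $p=q$ and reject if $\dskl(p,q)\ge\ve$.

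\medskip
\emph{Independence Testing:} From samples of an Ising model $p$, accept if $p$ is a product distribution and reject if $\dskl(p,q)\ge\ve$ for every product distribution $q$.
\end{minipage}}

\subsection{Results and Techniques}

We reprove the main theorem of~\cite{DDK19}, including all the variants that make up its quantitative form. Below, $\beta$ bounds the $|\theta_{uv}|$ and $h$ bounds the $|\theta_v|$. For independence testing the $\theta_v$ need not be bounded, and one sets $h=0$ in every sample bound.

\begin{theorem}\label{thm:main}
Identity and independence testing of Ising models can be solved in polynomial time from $O\big((n^4\beta^2+n^2h^2)/\ve^2\big)$ samples. Under the assumptions listed in Table~\ref{tab}, the number of samples shown in its last column suffices.
\end{theorem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|c|c|}
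\hline
\textbf{Models} & \textbf{Problem} & \cite{DDK19} & \textbf{This paper}\\ \hline
Arbitrary & both & $\tilde O\big(\frac{n^4\beta^2+n^2h^2}{\ve^2}\big)$ & $O\big(\frac{n^4\beta^2+n^2h^2}{\ve^2}\big)$\\
At most $m$ edges & both & $\tilde O\big(\frac{m^2\beta^2+n^2h^2}{\ve^2}\big)$ & the same\\ \hline
Forest, no field & independence & $\tilde O(n/\ve)$ & the same\\
Forest, no field & identity & $\tilde O(c(\beta)n/\ve)$ & $\tilde O(n\cosh^4(\beta)/\ve)$\\
Ferromagnet, no field & independence & $\tilde O(nd_{\max}/\ve)$ & $\tilde O(m/\ve)$\\ \hline
High temperature & independence & $\tilde O(n^{10/3}\beta^2/\ve^2)$ & $O(n^3\beta^2/\ve^2)$\\
High temperature, no field & identity & $\tilde O(n^{10/3}\beta^2/\ve^2)$ & $O(n^3\beta^2/\ve^2)$\\
High temperature & identity & $\tilde O\big(\frac{n^{11/3}\beta^2+n^{5/3}h^2}{\ve^2}\big)$ & $O\big(\frac{n^3\beta^2+n^{3/2}h^2}{\ve^2}\big)$\\
High-temp.\ ferromagnet, no field & independence & $\tilde O(n/\ve)$ & $O(n/\ve)$\\ \hline
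\end{tabular}
\caption{\label{tab}The bounds in Theorems 2--10 of~\cite{DDK19}, and those proved in Theorems~\ref{thm:general}, \ref{thm:structured} and~\ref{thm:hot} below. Here $m\le nd_{\max}$ bounds the number of edges, $d_{\max}$ bounds the degree, and $c(\beta)\ge\cosh^4\beta$. The remaining entries of \cite[Table 1]{DDK19}, for forests and ferromagnets with a field, follow from the second and sixth rows.}
\end{table}

The starting point is a random vector $Z$, computed from two samples, such that $\dskl(p,q)$ is a linear function of $\E Z$ with bounded coefficients (Lemma~\ref{lem:reduction}). The same vector serves both problems, with or without an external field.

\paragraph{A Baseline: Testing via a First Moment.}
In~\cite{DDK19} the distance is attributed to a single node or edge, which is then found by Chernoff and union bounds. The first bound of Theorem~\ref{thm:main} needs none of these steps. A weighted $\ell_1$ norm of $\E Z$ dominates the distance, and Markov's inequality shows that the empirical mean is accurate in that norm (Section~\ref{sec:general}).

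\paragraph{Exploiting Structure: Sparse Graphs, Forests and Ferromagnets.}
For these classes we keep the approach of~\cite{DDK19}, which amounts to using the $\ell_\infty$ norm instead. The reductions take a few lines each (Sections~\ref{sec:general} and~\ref{sec:structured}).

\paragraph{High Temperature: An Inner Product and a Fourth Moment.}
This regime takes most of the work in~\cite{DDK19}, and it is where most is saved. Their tester screens the edges, weakly learns the signs of the correlations, repeats this to get polynomially many candidate quadratic statistics, and tests each candidate. Its analysis uses binomial anti-concentration, Lipschitz concentration and the spectral gap of the Glauber dynamics, and it comes in four versions.

We take the inner product of two independent empirical means of $Z$. The cost of this test depends only on the Frobenius norm of the covariance matrix, and for any random vector $Y$ with an independent copy $\tilde Y$,
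\[
\|\Cov(Y)\|_F^2\le\E\ip{Y}{\tilde Y}^2 .
\]
The pair coordinates of $Z$ come from a tensor square $D\otimes D$, so the right side is a multiple of $\E\ip{D}{\tilde D}^4$. Once $\tilde D$ is fixed, this is the fourth moment of a linear function of the spins. We bound it by a short induction on $n$ (Sections~\ref{sec:hot} and~\ref{sec:moments}).

\subsection{Related Work}

The closest work is that of Gheissari, Lubetzky and Peres~\cite{GLP18}, who already avoid weak learning by estimating the $\ell_2$ norm of the correlations. For independence testing at high temperature with no field, they obtain $O(n^2/\ve^2)$ samples, and $O(n/\ve)$ for ferromagnets. Their analysis invokes a variance bound for polynomials of degree four, which rests on the spectral gap, concentration for contracting Markov chains, and the random-cluster representation. Theorem~\ref{thm:hot} recovers both bounds without these tools, and also covers identity testing and external fields.

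The individual ingredients of our proof are known. The formula~\eqref{eq:skl} for $\dskl$ is from~\cite{SW12}, and its use for testing, as well as centering by the difference of two samples, is from~\cite{DDK19}. Inner-product statistics for a mean go back to~\cite{BS96,CQ10}. The split-sample form, with its variance bounded through a Frobenius norm, appears in~\cite{CCK21,DKP23}, and~\cite{CCK21} also pass to tensor powers. Yang and Yoshida~\cite{YY26} apply this statistic to the monomer-dimer model, bounding the covariance by a Poincar\'e inequality. Lemma~\ref{lem:moments}(i) is a form of Dobrushin's comparison estimate~\cite{Dob70} (see also~\cite{BCC21,Liu21}), and our proof borrows Weitz's device of changing one neighbor at a time~\cite{Wei06}. Deducing sub-Gaussian moments from a covariance bound valid under all fields is standard; compare~\cite{ES22}. Our contribution is the way these fit together: with the centering of Lemma~\ref{lem:reduction}, all the high-temperature bounds follow from estimates on linear functions alone. Every ingredient is proved below, apart from the inequalities of Markov, Chebyshev and Hoeffding.

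\section{Preliminaries}\label{sec:prelim}

Let $V=\{1,\dots,n\}$ with $n\ge2$, and let $E$ be the set of all unordered pairs of distinct nodes. A pair is an \emph{edge} if $\theta_{uv}\ne0$. For $X\sim p$ we write $\mu_v=\E X_v$, $\mu_{uv}=\E X_uX_v$ and $\lambda_{uv}=\mu_{uv}-\mu_u\mu_v$, with a superscript naming the model when needed. A model has \emph{no field} if all $\theta_v=0$, in which case all $\mu_v=0$ by symmetry. It is a \emph{ferromagnet} if all $\theta_{uv}\ge0$.

\begin{definition}
A model is at \emph{high temperature} if $\sum_{u\ne v}\tanh|\theta_{uv}|\le1-\eta$ for every $v$, where $\eta\in(0,1]$ is a constant. The field is unrestricted.
\end{definition}

As in~\cite{DDK19}, the tester knows the relevant bounds $\beta,h,m,\eta$. In identity testing the assumptions apply to both models, and the description of $q$ includes the $\mu^q_v$ and $\mu^q_{uv}$. In sample bounds, $O(f)$ means $O(1+f)$ and $\tilde O(f)$ means $O((1+f)\log n)$, with constants that may depend on $\eta$. Our algorithms use $O(n^2)$ arithmetic operations per sample, and a majority vote raises their success probability to any constant below $1$.

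Since $\dskl(p,q)=\E_p\log(p/q)-\E_q\log(p/q)$, the normalizing constants cancel and
\begin{equation}\label{eq:skl}
\dskl(p,q)=\sum_{v\in V}(\theta^p_v-\theta^q_v)(\mu^p_v-\mu^q_v)+\sum_{uv\in E}(\theta^p_{uv}-\theta^q_{uv})(\mu^p_{uv}-\mu^q_{uv}).
\end{equation}

\paragraph{One Vector for Both Problems.}
In independence testing, let $q$ be the product distribution with the same marginals as $p$, which is an Ising model without edges. In both problems it then suffices to tell the \emph{null} $p=q$ from the \emph{alternative} $\dskl(p,q)\ge\ve$. Draw independent $X,X'\sim p$, put $D=X-X'$, and define $Z,w\in\mathbb R^{E\cup V}$ by
\begin{align*}
Z_{uv}&=\tfrac12D_uD_v-\lambda^q_{uv}, & w_{uv}&=\theta^p_{uv}-\theta^q_{uv},\\
Z_v&=X_v-\mu^q_v, & w_v&=\theta^p_v-\theta^q_v+\sum_{u\ne v}w_{uv}\bar\mu_u,
\end{align*}
where $\bar\mu=(\mu^p+\mu^q)/2$. In independence testing, set $Z_v=w_v=0$ instead. The tester can always compute $Z$, while $w$ is used only in the analysis. Each coordinate of $Z$ lies in an interval of length $4$, and
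\begin{equation}\label{eq:w}
|w_{uv}|\le2\beta,\qquad |w_v|\le2h+\sum_{u\ne v}|w_{uv}|.
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $\delta=\E Z$. Under the null, $\delta=0$. Under the alternative, $\ip w\delta\ge\ve$.
\end{lemma}

\begin{proof}
In both problems $\delta_{uv}=\lambda^p_{uv}-\lambda^q_{uv}$ and $\delta_v=\mu^p_v-\mu^q_v$, which vanish if $p=q$. Substituting $\mu^p_{uv}-\mu^q_{uv}=\delta_{uv}+\bar\mu_u\delta_v+\bar\mu_v\delta_u$ into~\eqref{eq:skl} gives $\dskl(p,q)=\ip w\delta$.
\end{proof}

\section{A General Purpose Plug-In Algorithm}\label{sec:general}

Our first test compares the empirical mean of $Z$ with zero.

\begin{theorem}\label{thm:general}
Algorithm~\ref{alg:plug} solves both problems from $O\big((n^4\beta^2+n^2h^2)/\ve^2\big)$ samples. For models with at most $m$ edges, it solves them from $\tilde O\big((m^2\beta^2+n^2h^2)/\ve^2\big)$ samples.
\end{theorem}

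\begin{algorithm}[htb]
\begin{algorithmic}[1]
\Function{PlugIn}{seminorm $\|\cdot\|$, gap $\gamma$, count $k$}
\State Let $\bar Z$ be the average of $k$ independent copies of $Z$.
\State Accept if $\|\bar Z\|<\gamma/2$, and reject otherwise.
\EndFunction
\end{algorithmic}
\caption{Test whether $\E Z=0$ in a given seminorm}\label{alg:plug}
\end{algorithm}

\begin{proof}
If the alternative forces $\|\delta\|\ge\gamma$, the algorithm is correct whenever $\|\bar Z-\delta\|<\gamma/2$.

For the first bound, take $\|y\|=2\beta\sum_{uv}|y_{uv}|+2(h+n\beta)\sum_v|y_v|$. By~\eqref{eq:w} we have $\ip w\delta\le\|\delta\|$, so we may take $\gamma=\ve$. Each coordinate of $\bar Z$ has standard deviation at most $2/\sqrt k$, hence
\[
\E\|\bar Z-\delta\|\le(6n^2\beta+4nh)/\sqrt k .
\]
Choose $k$ to make this at most $\ve/6$, and apply Markov's inequality.

For the second bound, take the $\ell_\infty$ norm. Hoeffding's inequality and a union bound give
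\begin{equation}\label{eq:hoeffding}
\Pr\big[\|\bar Z-\delta\|_\infty\ge\gamma/2\big]\le2n^2e^{-k\gamma^2/32},
\end{equation}
so $k=\tilde O(1/\gamma^2)$ suffices. Since $\sum_{uv}|w_{uv}|\le2m\beta$, \eqref{eq:w} gives $\|w\|_1\le6m\beta+2nh$. We may therefore take $\gamma=\ve/(6m\beta+2nh)$.
\end{proof}

\section{Sharper Tests for Forests and Ferromagnets}\label{sec:structured}

For these classes the same algorithm needs fewer samples, because a small $\delta$ forces a small $w$.

\begin{theorem}\label{thm:structured}
For models with no field, Algorithm~\ref{alg:plug} with the $\ell_\infty$ norm tests independence of forests from $\tilde O(n/\ve)$ samples, independence of ferromagnets with at most $m$ edges from $\tilde O(m/\ve)$ samples, and identity of forests from $\tilde O(n\cosh^4(\beta)/\ve)$ samples.
\end{theorem}

We use two classical facts. The second contains the first inequality of Griffiths~\cite{Gri67}.

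\begin{lemma}\label{lem:structure}
Consider a model with no field, and let $t_e=\tanh\theta_e$. In a forest, $\mu_{uv}$ is the product of the $t_e$ along the path from $u$ to $v$, or $0$ if there is no such path. In a ferromagnet, $\mu_{uv}\ge t_{uv}$.
\end{lemma}

\begin{proof}
We have $p(x)\propto\prod_{ij\in E}(1+t_{ij}x_ix_j)$. In a forest, change variables to one root spin per tree and the products $X_iX_j$ over the edges. These are independent, with means $0$ and $t_{ij}$, which gives the first claim.

In a ferromagnet, let $r$ be the mean of $X_uX_v$ after the factor of $uv$ is deleted. The remaining product expands into monomials with nonnegative coefficients, and every monomial has a nonnegative sum over $\{\pm1\}^n$, so $r\ge0$. Restoring the factor gives $\mu_{uv}=(r+t_{uv})/(1+rt_{uv})\ge t_{uv}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structured}]
With no field, $\delta_v=0$ and $\delta_{uv}=\mu^p_{uv}-\mu^q_{uv}$. By~\eqref{eq:hoeffding}, it is enough to bound $\kappa=\|\delta\|_\infty$ from below under the alternative.

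\emph{Independence.} In both classes, Lemma~\ref{lem:structure} gives $\tanh|\theta_e|\le|\mu_e|\le\kappa$ on every edge. If $\kappa\le1/2$, then $|\theta_e|\le2\kappa$, so $\ve\le\ip w\delta\le2m\kappa^2$. Thus $\kappa^2\ge\min\{1/4,\ \ve/(2m)\}$. For forests, take $m=n$.

\emph{Identity.} Let $\tau=\tanh\beta$, which bounds all correlations between distinct nodes in absolute value. We claim that $|t^p_{uv}-t^q_{uv}|\le\kappa/(1-\tau)$ for every pair. This is clear if $uv$ is an edge of both forests or of neither. So suppose, by symmetry, that it is an edge of $p$ only; we must bound $|\mu^p_{uv}|$. If $q$ has no path from $u$ to $v$, then $|\mu^p_{uv}|\le\kappa$. Otherwise, let $z$ be an interior node of that path, so that $\mu^q_{uv}=\mu^q_{uz}\mu^q_{zv}$. After $uv$ is deleted from $p$, the node $z$ is disconnected from one of its ends, say $v$, and so $\mu^p_{zv}=\mu^p_{zu}\mu^p_{uv}$. Hence
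\[
|\mu^p_{uv}|\le\kappa+\tau|\mu^q_{zv}|\le\kappa+\tau\big(\kappa+\tau|\mu^p_{uv}|\big),
\]
which rearranges to the claim. As $\tanh'\ge1-\tau^2=\cosh^{-2}\beta$ on $[-\beta,\beta]$, we get $|w_{uv}|\le2\kappa\cosh^4\beta$. At most $2n$ of the $w_{uv}$ are nonzero, so $\ve\le\ip w\delta\le4n\kappa^2\cosh^4\beta$.
\end{proof}

\section{A Test for High-Temperature Models: An Inner-Product Algorithm}\label{sec:hot}

At high temperature we can detect that $\delta\neq0$ without estimating $\delta$.

\begin{theorem}\label{thm:hot}
For high-temperature models, both problems can be solved from
\[
O\left(\frac{\min\{n^3\beta^2,\,n^2\}+n^{3/2}h^2}{\ve^2}\right)
\]
samples. If $p$ is also a ferromagnet with no field, independence can be tested from $O(n/\ve)$ samples.
\end{theorem}

The tester runs Algorithm~\ref{alg:ip} on the pair block $Z_E$ and on the node block $Z_V$ of $Z$, and rejects if either run rejects.

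\begin{algorithm}[htb]
\begin{algorithmic}[1]
\Function{InnerProduct}{random vector $Y$, gap $\gamma$, count $k$}
\State Let $A$ and $B$ be independent averages, each of $k$ independent copies of $Y$.
\State Accept if $\ip AB<\gamma^2/2$, and reject otherwise.
\EndFunction
\end{algorithmic}
\caption{Test whether $\E Y=0$ in the $\ell_2$ norm}\label{alg:ip}
\end{algorithm}

\begin{lemma}\label{lem:ip}
Let $Y$ have mean $y$ and covariance matrix $\Sigma$. If $k\ge100\|\Sigma\|_F/\gamma^2$, then Algorithm~\ref{alg:ip} distinguishes $y=0$ from $\|y\|_2\ge\gamma$ with probability at least $9/10$.
\end{lemma}

\begin{proof}
Let $s=\max\{\|y\|_2^2,\gamma^2\}$. By independence, $\E\ip AB=\|y\|_2^2$ and
\[
\E\ip AB^2=\big\|\E AA^{\top}\big\|_F^2=\big\|yy^{\top}+\Sigma/k\big\|_F^2\le\big(\|y\|_2^2+s/100\big)^2 .
\]
So $\Var\ip AB\le s^2/40$. By Chebyshev's inequality, $\big|\ip AB-\|y\|_2^2\big|<s/2$ with probability at least $9/10$, and on this event the answer is correct in both cases.
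\end{proof}

The next lemma, proved in Section~\ref{sec:moments}, concerns only linear functions of the spins.

\begin{lemma}\label{lem:moments}
Let $X,X'$ be independent samples from a high-temperature model. For all $a\in[-1,1]^V$ and $v\in V$,
\[
\text{\rm(i)}\ \ |\Cov(X_v,\ip aX)|\le\frac1\eta,\qquad
\text{\rm(ii)}\ \ |\mu_v|\le\frac{\max_u|\theta_u|}{\eta},\qquad
\text{\rm(iii)}\ \ \E\ip a{X-X'}^4\le\frac{66n^2}{\eta^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hot}]
\emph{The noise.} Up to a shift, $Z_E$ is a subvector of $Y=\frac12D\otimes D$. Let $\tilde D$ be an independent copy of $D$, and $\tilde Y=\frac12\tilde D\otimes\tilde D$. Then
\[
\|\Cov(Z_E)\|_F^2\le\|\Cov(Y)\|_F^2\le\big\|\E YY^{\top}\big\|_F^2=\E\ip Y{\tilde Y}^2=\E\ip{\tilde D/2}{D}^4\le66n^2/\eta^2 .
\]
The second inequality holds because $\Cov(Y)$ and $\E YY^{\top}-\Cov(Y)$ are positive semidefinite, and so have nonnegative trace inner product. The last is Lemma~\ref{lem:moments}(iii) with $a=\tilde D/2$. By Lemma~\ref{lem:moments}(i), each row of $\Cov(X)$ has $\ell_1$ norm at most $1/\eta$, so $\|\Cov(Z_V)\|_F\le\sqrt n/\eta$.

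\emph{The signal.} Since $\artanh t\le t/(1-t)$ on $[0,1)$, a high-temperature model satisfies
\begin{equation}\label{eq:artanh}
|\theta_{uv}|\le\tanh|\theta_{uv}|/\eta .
\end{equation}
Hence $\sum_{u\ne v}|w_{uv}|\le2/\eta$. Lemma~\ref{lem:moments}(ii) then gives $|w_v|\le2h+2h/\eta^2$ in identity testing, while $w_v=0$ in independence testing. Therefore
\[
\|w_E\|_2^2\le R_E^2:=2\min\{n^2\beta^2,\ n/\eta^2\},\qquad \|w_V\|_2^2\le R_V^2:=16nh^2/\eta^4 .
\]
Under the alternative, Lemma~\ref{lem:reduction} and Cauchy--Schwarz give $\ve\le R_E\|\delta_E\|_2+R_V\|\delta_V\|_2$, so one of the two terms is at least $\ve/2$. Run Algorithm~\ref{alg:ip} on each block $Z_S$ with $R_S>0$, using $\gamma=\ve/(2R_S)$. By Lemma~\ref{lem:ip}, the error probability is at most $1/5$ with $O\big((nR_E^2+\sqrt nR_V^2)/\ve^2\big)$ samples, as claimed.

For a ferromagnet with no field, \eqref{eq:artanh} and Lemma~\ref{lem:structure} give $\ve\le\sum_e\theta_e\mu_e\le\|\delta_E\|_2^2/\eta$ under the alternative. One run on $Z_E$ with $\gamma^2=\eta\ve$ uses $O(n/\ve)$ samples.
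\end{proof}

\section{Bounding Moments of Linear Functions in the High-Temperature Regime}\label{sec:moments}

It remains to prove Lemma~\ref{lem:moments}. All three parts use the fact that a model stays at high temperature, with the same $\eta$, when we change its field or delete a node.

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
(i) Let $L=\ip aX$ and $I_v(L)=\E[L\mid X_v=1]-\E[L\mid X_v=-1]$. Since
\[
\Cov(X_v,L)=2\Pr[X_v=1]\Pr[X_v=-1]\,I_v(L),
\]
it suffices to show that $|I_v(L)|\le2/\eta$. We induct on the number of nodes, the case of one node being trivial.

Conditioning on $X_v=\pm1$ leaves a model on $V\setminus\{v\}$ with fields $\theta_u\pm\theta_{uv}$. Pass from the first of these two models to the other by changing the field at one node $u$ at a time, and follow the mean of $L'=L-a_vX_v$. The step at $u$ does not alter the conditional law given $X_u$. For some real $s$, it changes $\Pr[X_u=1]$ in absolute value by
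\[
\tfrac12\big|\tanh(s+\theta_{uv})-\tanh(s-\theta_{uv})\big|=\frac{\sinh2|\theta_{uv}|}{\cosh2s+\cosh2\theta_{uv}}\le\tanh|\theta_{uv}| .
\]
So it changes the mean of $L'$ by at most $\tanh|\theta_{uv}|\cdot|I_u(L')|$, where $I_u$ refers to the current model on $V\setminus\{v\}$. By induction $|I_u(L')|\le2/\eta$, and summing over $u$ gives
\[
|I_v(L)|\le2+(1-\eta)\cdot\frac2\eta=\frac2\eta .
\]

(ii) Multiply the field by $t\in[0,1]$. The mean of $X_v$ is $0$ at $t=0$. Its derivative in $t$ is $\Cov(X_v,\sum_u\theta_uX_u)$ in the scaled model, which has absolute value at most $\max_u|\theta_u|/\eta$ by (i).

(iii) Let $\psi(t)=\log\E e^{tL}$. Then $\psi''(t)$ is the variance of $L$ in the model with fields $\theta_u+ta_u$, which is at most $n/\eta$ by (i). Hence
\[
\frac{t^4}{24}\,\E\ip a{X-X'}^4\le\E\cosh\big(t\ip a{X-X'}\big)=e^{\psi(t)+\psi(-t)}\le e^{t^2n/\eta}.
\]
Take $t^2=\eta/n$ and note that $24e<66$.
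\end{proof}

Together, Theorems~\ref{thm:general}, \ref{thm:structured} and~\ref{thm:hot} prove Theorem~\ref{thm:main}.

\end{document}
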